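\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\calclayout

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Almost prescribing scalar curvature by shearing a frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lohkamp's theorem that, in dimension at least three, a $C^0$-small change of a Riemannian metric can lower its scalar curvature by any positive function, up to an arbitrarily small error. The deformation is an explicit shear and stretch of an orthonormal frame, and it preserves the volume density.
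\end{abstract}

\maketitle

\section{Introduction}

A pointwise condition on the curvature of a Riemannian metric is a partial differential relation of order two. Since the work of Nash \cite{nash54} and Gromov \cite{gromov86}, many relations have been solved by convex integration, that is, by adding waves of small amplitude and high frequency to a given section. Scalar curvature depends affinely on the second derivatives of the metric, so the usual ampleness criterion does not apply to it. It is nevertheless flexible in the downward direction.\\

Lohkamp proved that every manifold of dimension at least $3$ carries metrics of negative Ricci curvature \cite{lohkamp94}, and that such metrics are $C^0$-dense \cite{lohkamp95}. For scalar curvature, he then showed in \cite{lohkamp99} that the amount of the decrease can be almost prescribed. We consider this result in the form of \cite[Theorem 1.1]{art25}, where $\|\cdot\|_{C^0_g}$ is the supremum over $M$ of the pointwise norm defined by $g$. The manifold need not be compact, nor the metrics complete.

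\begin{theorem}\label{THM}
Let $g$ and $g_0$ be smooth Riemannian metrics on a manifold $M$ of dimension $n\geq 3$, let $k:M\to(0,+\infty)$ be smooth, and let $\epsilon>0$. Then $M$ carries a smooth Riemannian metric $g_\epsilon$ such that
\[
\Scal^{g_0}-k-\epsilon<\Scal^{g_\epsilon}<\Scal^{g_0}-k
\quad\mbox{and}\quad
\|g_\epsilon-g_0\|_{C^0_g}<\epsilon .
\]
\end{theorem}

Lohkamp's proof superposes many small deformations along a suitable covering. It also gives a relative version, which we do not discuss. Aliouane, Rifford and Theilli\`ere \cite{art25} found a second proof by mixed convex integration: a wave of amplitude $1/N$ produces a negative square in the curvature, and a wave of amplitude $1/N^2$ removes the oscillating terms. They reach a general manifold through thick tori and an induction on the simplices of a triangulation. Wan \cite[Section 3]{wan26} replaced this induction with a partition of unity, obtaining the simplest earlier proof known to us, together with parametric and first-derivative estimates that he needs for other purposes. In both papers, most of the local work lies in computing the scalar curvature of a diagonal perturbation of a general metric. This is done in coordinates \cite[Lemma 3.4]{art25}, \cite[Lemma 3.1]{wan26}. The result involves three remainder functions that are not made explicit, and the corrugation creates in it terms of size $N$ and mixed second derivatives, which have to cancel.\\

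Our aim is to remove that computation. We deform an orthonormal frame rather than the coefficients of the metric, and we take the main wave to be a \emph{shear} $X_2\mapsto X_2+uX_3$, where $u$ oscillates in the direction $X_1$. Up to $O(1/N)$, the shear changes a single structure function of the frame, and the scalar curvature is a quadratic polynomial in that function. No unbounded term appears, the new metric is given in closed form, and the only curvature formula needed is derived from the definition in a few lines. As a by-product, $g_\epsilon$ has the same volume density as $g_0$.

The use of two amplitudes, and of a frame adapted to the phase, comes from \cite{art25}. The passage from a chart to the manifold is Wan's \cite[Proposition 3.3]{wan26}, and follows the pattern of a stage in \cite{nash54}. Our contribution is the proof of the local step, Proposition \ref{PROPlocal}.\\

Section \ref{SECframes} states the curvature formula and illustrates it on the flat metric. The local step is carried out in Section \ref{SEClocal}, and Theorem \ref{THM} is deduced in Section \ref{SECproof}. The Appendix proves the formula.

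\section{Scalar curvature in an orthonormal frame}\label{SECframes}

This section describes how scalar curvature depends on the brackets of a frame. All objects are smooth, and $n\geq3$.

\subsection{Notation and formula}

Given a Riemannian metric $h$ and a local $h$-orthonormal frame $X_1,\ldots,X_n$, we set
\[
c_{ijl}:=h\bigl([X_i,X_j],X_l\bigr)=-c_{jil}
\quad\mbox{and}\quad
d_i:=\Div X_i .
\]
Recall that the divergence depends on $h$ only through its volume density, and that $\Div(fX)=f\Div X+Xf$. The following formula is classical; see \cite{milnor76} for left-invariant metrics and \cite{nguyen22} for a version on general manifolds. A proof is given in Appendix \ref{APP}.

\begin{lemma}\label{LEMframe}
We have
\begin{equation}\label{EQframe}
\Scal^h=-\sum_i\bigl(2X_id_i+d_i^2\bigr)-Q(c),
\quad\mbox{where}\quad
Q(c):=\frac14\sum_{i,j,l}c_{ijl}^2+\frac12\sum_{i,j,l}c_{ijl}\,c_{lji}.
\end{equation}
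\end{lemma}

The terms of $Q(c)$ containing $c_{123}$ or $c_{213}=-c_{123}$ add up to $\frac12c_{123}^2+c_{123}(c_{321}-c_{312})$. Therefore, if $c_{123}=-c_{213}$ is increased by $s$ and the other entries are kept fixed, then $Q(c)$ increases by
\begin{equation}\label{EQincrement}
bs+\frac{s^2}{2},\quad\mbox{where}\quad b:=c_{123}+c_{321}-c_{312}.
\end{equation}

\subsection{The flat model}

The following example is not used in the proof, but it explains the construction. Let $u,v$ be functions of $x_1$ alone, and let $h$ be the metric on $\R^3$ for which $e^v\partial_1$, $\partial_2+u\partial_3$, $e^{-v}\partial_3$ are orthonormal. Then \eqref{EQframe} gives
\[
\Scal^h=-\frac12\,e^{4v}(u')^2-\bigl(e^{2v}\bigr)''.
\]
For $u=x_1$ and $v=0$, this is the Heisenberg group, with scalar curvature $-1/2$. In general, the shear $u$ lowers the curvature by a square, which has positive mean when $u$ is a small, fast wave. The stretch $v$ contributes a second derivative, which can absorb the oscillation of this square about its mean.

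\section{Almost prescribing scalar curvature in a chart}\label{SEClocal}

We now apply the same shear and stretch to an arbitrary metric.

\begin{proposition}\label{PROPlocal}
Let $g,h$ be Riemannian metrics on $M$, and let $a:M\to\R$ be a smooth function whose support $K$ is compact and contained in the domain $U$ of a chart. For every $\delta>0$, there is a Riemannian metric $\hat h$ on $M$, equal to $h$ outside $K$ and with the same volume density as $h$, such that
\[
\|\hat h-h\|_{C^0_g}<\delta
\quad\mbox{and}\quad
\bigl|\Scal^{\hat h}-\Scal^h+a^2\bigr|<\delta \ \mbox{ on } M.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPlocal}]
Let $x_1,\ldots,x_n$ be the coordinates on $U$. The Gram--Schmidt process, applied to $\partial_n,\ldots,\partial_1$ in this order, gives an $h$-orthonormal frame $X_n,\ldots,X_1$ on $U$ with
\[
X_ix_1=0\quad\mbox{for } i\geq2,
\qquad\mbox{and}\qquad
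\alpha:=X_1x_1>0 .
\]
Let $c_{ijl}$, $d_i$ and $b$ be the functions attached to this frame in Section \ref{SECframes}. For $N\geq1$, put $\theta:=Nx_1$,
\begin{equation}\label{EQuv}
u:=\frac{2a}{N\alpha}\sin\theta,
\qquad
v:=\frac{1}{N^2\alpha^2}\Bigl(ab\cos\theta+\frac{a^2}{8}\cos2\theta\Bigr),
\end{equation}
and let $\hat h$ be the metric for which the frame
\begin{equation}\label{EQY}
Y_1:=e^{v}X_1,\qquad Y_2:=X_2+uX_3,\qquad Y_3:=e^{-v}X_3,\qquad Y_i:=X_i\quad(i\geq4)
\end{equation}
is orthonormal. It equals $h$ on $U\setminus K$, so it extends smoothly by $h$ to $M$. The change of frame has determinant $1$, so $\hat h$ and $h$ have the same volume density, and hence the same divergence.

We write $\approx$ for equality up to an error which is $O(1/N)$ uniformly on $K$. For $i\geq2$ we have $X_i\theta=0$, so $X_i$ differentiates only the amplitudes in \eqref{EQuv}, whereas $X_1\theta=N\alpha$. Consequently,
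\begin{equation}\label{EQsmall}
u,\ v,\ X_1v,\ X_iu,\ X_iv,\ X_iX_ju,\ X_iX_jv\ \approx\ 0
\qquad\mbox{for all } i,j\geq2,
\end{equation}
\begin{equation}\label{EQlarge}
X_1u\approx2a\cos\theta,
\qquad
X_1X_1v\approx-ab\cos\theta-\frac{a^2}{2}\cos2\theta .
\end{equation}
In particular $Y_i\approx X_i$, and so $\hat h\approx h$. We now evaluate the two parts of \eqref{EQframe} for the frame \eqref{EQY}, whose functions we denote by $\hat c_{ijl}$ and $\hat d_i$.

\smallskip
\noindent\emph{Brackets.} Among the first derivatives of $u$ and $v$ along the $X_i$, only $X_1u$ is missing from \eqref{EQsmall}. It is bounded, and among the brackets $[Y_i,Y_j]$ with $i<j$ it occurs only in
\[
[Y_1,Y_2]=e^v\Bigl([X_1,X_2]+u[X_1,X_3]+(X_1u)X_3-(Y_2v)X_1\Bigr)\approx[X_1,X_2]+(X_1u)X_3 .
\]
For all other pairs $i<j$, we thus have $[Y_i,Y_j]\approx[X_i,X_j]$. Hence $\hat c_{123}\approx c_{123}+X_1u$, and $\hat c_{ijl}\approx c_{ijl}$ for all other triples with $i<j$. By \eqref{EQincrement},
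\[
Q(\hat c)\approx Q(c)+b\,X_1u+\frac12(X_1u)^2 .
\]

\noindent\emph{Divergences.} Since the divergence operator is unchanged, $\hat d_i=d_i$ for $i\geq4$, and
\[
\hat d_1=e^v(d_1+X_1v),\qquad \hat d_2=d_2+ud_3+X_3u,\qquad \hat d_3=e^{-v}(d_3-X_3v).
\]
By \eqref{EQsmall}, $\hat d_i\approx d_i$ for all $i$. For $i\geq2$, the function $Y_i\hat d_i$ involves derivatives of $u$ and $v$ along $X_2$ and $X_3$ only, so $Y_i\hat d_i\approx X_id_i$. Finally,
\[
Y_1\hat d_1=e^{2v}\Bigl(X_1d_1+X_1X_1v+(X_1v)(d_1+X_1v)\Bigr)\approx X_1d_1+X_1X_1v .
\]

Inserting these expressions into \eqref{EQframe} and using \eqref{EQlarge}, we obtain
\begin{align*}
\Scal^{\hat h}-\Scal^h
&\approx-2X_1X_1v-b\,X_1u-\frac12(X_1u)^2\\
&\approx\bigl(2ab\cos\theta+a^2\cos2\theta\bigr)-2ab\cos\theta-2a^2\cos^2\theta\ =\ -a^2 .
\end{align*}
On the open set $M\setminus K$ we have $\hat h=h$ and $a=0$. Both inequalities therefore hold on $M$ once $N$ is large enough.
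\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SECproof}

As in \cite{wan26}, we write the desired decrease as a sum of squares and treat them one at a time. Let $(\rho_m)_{m\geq1}$ be a smooth, locally finite partition of unity on $M$, each $\rho_m$ having compact, possibly empty, support in the domain of a chart. The smooth functions
\[
a_m:=\rho_m\,\biggl(\frac{k+\epsilon/2}{\sum_l\rho_l^2}\biggr)^{1/2}
\qquad\mbox{satisfy}\qquad
\sum_m a_m^2=k+\frac\epsilon2 .
\]
Starting from $g_0$, define $g_m$ inductively as the metric given by Proposition \ref{PROPlocal} for $h=g_{m-1}$, $a=a_m$ and $\delta=2^{-m-2}\epsilon$. Every point has a neighborhood meeting only finitely many of the supports, and on this neighborhood the sequence $(g_m)$ is eventually constant. Its limit $g_\epsilon$ is therefore a smooth Riemannian metric, with the same volume density as $g_0$. Summing the estimates of Proposition \ref{PROPlocal} over $m$ gives
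\[
\|g_\epsilon-g_0\|_{C^0_g}\leq\frac\epsilon4
\quad\mbox{and}\quad
\Bigl|\Scal^{g_\epsilon}-\Scal^{g_0}+k+\frac\epsilon2\Bigr|\leq\frac\epsilon4 \ \mbox{ on } M,
\]
and the theorem follows. \qed

\appendix

\section{Proof of Lemma \ref{LEMframe}}\label{APP}

Let $\nabla$ be the Levi-Civita connection of $h$. For a vector field $X$, let $A$ be the endomorphism $Z\mapsto\nabla_ZX$, whose trace is $\Div X$. By the definition of the curvature tensor,
\[
R(Z,X)X=\nabla_Z\nabla_XX-\nabla_X(AZ)-A[Z,X]=\nabla_Z(\nabla_XX)-(\nabla_XA)Z-A^2Z .
\]
Taking the trace in $Z$ yields the familiar identity
\begin{equation}\label{EQbochner}
\Ric(X,X)=\Div(\nabla_XX)-X(\Div X)-\tr(A^2).
\end{equation}
Put $\Gamma_{ijl}:=h(\nabla_{X_i}X_j,X_l)$, so that $\Gamma_{ijl}=-\Gamma_{ilj}$ and $c_{ijl}=\Gamma_{ijl}-\Gamma_{jil}$. We have
\[
\sum_j\nabla_{X_j}X_j=-\sum_{j,l}\Gamma_{jlj}X_l=-\sum_ld_lX_l ,
\]
and the divergence of this field is $-\sum_l(X_ld_l+d_l^2)$. Summing \eqref{EQbochner} over $X=X_j$, we get
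\[
\Scal^h=-\sum_j\bigl(2X_jd_j+d_j^2\bigr)-\sum_{i,j,l}\Gamma_{ijl}\Gamma_{lji}.
\]
Finally, $\Gamma_{ijl}+\Gamma_{lji}=c_{ijl}+c_{lji}$ and $\Gamma_{ijl}-\Gamma_{lji}=c_{lij}$, so
\[
\sum_{i,j,l}\Gamma_{ijl}\Gamma_{lji}=\frac14\sum_{i,j,l}\Bigl((c_{ijl}+c_{lji})^2-c_{lij}^2\Bigr)=Q(c).
\]
This proves \eqref{EQframe}. \qed

\end{document}
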